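\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{Proof}{\textsc{Proof.}}{\hspace{8mm}\mbox{\textsc{qed}}\medskip}

\newcommand{\FTD}{\mathop{\mathit{FTD}}}
\newcommand{\td}{\mathop{\mathit{td}}}
\newcommand{\gt}{\gamma_t}

\begin{document}

\title{Thoroughly Distributed Colorings of Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\td(G)$ be the largest number of disjoint total dominating sets of a graph $G$, and let $\FTD(G)$ be its fractional relaxation. Goddard and Henning proved that claw-free graphs of minimum degree at least~$2$ have $\FTD(G)\ge 3/2$. For connected graphs of order~$n$ in this class we raise the bound to $2n/(n+2)$, and we find the exact minimum for every~$n$. We also determine all the graphs in the class that have $\td(G)=1$. As a consequence, every claw-free graph of minimum degree at least~$3$ has two disjoint total dominating sets. These results answer all three questions on claw-free graphs raised by Goddard and Henning.
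\end{abstract}

\section{Introduction}

We study vertex colorings in which each color class is a \emph{total dominating set}, that is, contains a neighbor of every vertex. These are the coupon colorings of Chen et al.~\cite{CKTV} and the thoroughly distributed colorings of Goddard and Henning~\cite{GH}. The largest possible number of colors is the \emph{total domatic number} $\td(G)$ of Cockayne et al.~\cite{CDH}. For the fractional version, take a family of total dominating sets, with repetition allowed, and divide its size by the largest number of its members that contain one vertex. The supremum of these ratios is the \emph{fractional total domatic number} $\FTD(G)$. Clearly $\td(G)\le\FTD(G)$.

Even two colors can be out of reach. Zelinka~\cite{Zel} showed that no bound on the minimum degree $\delta$ forces $\td(G)\ge2$, and Heggernes and Telle~\cite{HT} showed that this property is NP-complete. Attention has therefore turned to special classes. Francis et al.~\cite{FIJR} proved that planar triangulations of order at least~$4$ have $\td(G)\ge2$, and Henning and Yeo~\cite{HY} proved that cubic graphs have $\FTD(G)\ge2$. Both statements were conjectured in~\cite{GH}.

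This paper is about \emph{claw-free} graphs, those with no induced $K_{1,3}$. Goddard and Henning~\cite[Section~4]{GH} proved that such a graph has $\FTD(G)\ge3/2$ if $\delta\ge2$. They then asked three questions about a connected claw-free graph $G$ with $\delta\ge2$. Is $\FTD(G)\ge2-o(1)$? Is there a $2$-coloring in which all but at most two vertices see both colors? Does $\delta\ge3$ imply $\td(G)\ge2$?

The closest results that we know concern the last question. Desormeaux et al.~\cite{DHH} showed that claw-free cubic graphs have $\td(G)\ge2$. Chuet et al.~\cite{CDLPZ} showed that claw-free graphs with $\delta\ge4^5$ have $\Omega(\delta/\log\delta)$ disjoint dominating sets, and hence $\Omega(\delta/\log\delta)$ disjoint total dominating sets. In another direction, Favaron and Henning~\cite{FH} proved that a connected claw-free graph of order $n$ with $\delta\ge2$ has total domination number $\gt(G)\le(n+2)/2$. Our fractional bound implies this inequality.

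We answer all three questions affirmatively, each in a sharp form. Section~2 sets up the tools. In Section~3 we show that $\FTD(G)\ge 2n/(n+2)$, compute the minimum of $\FTD(G)$ for each order $n$, and show that one exceptional vertex suffices in the second question unless $G$ is a cycle of length $2$ modulo~$4$. In Section~4 we describe four families of graphs with $\td(G)=1$. In Sections~5 and~6 we prove that every connected claw-free graph with $\delta\ge2$ and $\td(G)=1$ is a spanning subgraph of one of these graphs (Theorem~\ref{t:main}). It follows that $\td(G)\ge2$ whenever at most $n/6$ vertices have degree~$2$, where the constant $1/6$ cannot be increased. Section~7 lists some remaining problems.

\section{Preliminary Observations}

Graphs are finite and simple unless called multigraphs. For a set $S$ of vertices, $N(S)$ is the union of their open neighborhoods; it may meet~$S$. From now on a \emph{coloring} uses two colors. A vertex is \emph{good} if it has neighbors of both colors, or equivalently, if it lies on both a monochromatic and a bichromatic edge. A coloring is \emph{good} if every vertex is. So $\td(G)\ge2$ exactly when $G$ has a good coloring. Adding edges cannot decrease $\td$ or $\FTD$.

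A prescribed set of edges of a cycle is the set of bichromatic edges of some coloring exactly when its size is even. Hence $C_n$ has a good coloring exactly when $4$ divides~$n$. We use from~\cite{GH} that $\FTD(C_n)=n/\gt(C_n)$, which equals $2n/(n+1)$ for odd~$n$ and $2n/(n+2)$ for $n\equiv2\pmod4$. Upper bounds will come from the following fact, which is immediate by double counting.

\begin{observation}\label{o:weight}
Suppose the vertices of $G$ have nonnegative weights with sum $W$, and every total dominating set has weight at least $t>0$. Then $\FTD(G)\le W/t$.
\end{observation}

\subsection{Garlands}

A \emph{tip} is a vertex of degree~$2$ whose neighbors are adjacent, and the edge between those neighbors is its \emph{base}. If $X$ is an independent set of vertices of degree~$2$ in a graph~$H$, then $H^X$ denotes the graph obtained by joining the two neighbors of each vertex of~$X$.

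A \emph{garland} is a graph $C^X$, where $C=a_1x_1a_2x_2\ldots a_kx_ka_1$ is a cycle with $k\ge2$ and $X\subseteq\{x_1,\ldots,x_k\}$. It is \emph{odd} if $k$ is odd. A garland that is not odd has a good coloring, since $C$ does. Note that a garland is $2$-connected and has at most one triangle without a vertex of degree~$2$.

Call a graph $G$ of order at least $3$ \emph{expanding} if $|N(S)|>|S|$ for every nonempty proper subset $S$ of $V(G)$.

\begin{lemma}\label{l:expand}
A connected claw-free graph $G$ with $\delta\ge2$ is a garland or is expanding.
\end{lemma}
\begin{Proof}
Suppose $S$ is a nonempty proper subset with $|N(S)|\le|S|$. Put $I=S\setminus N(S)$ and $A=N(S)\setminus S$. Then $I$ is independent, $N(I)\subseteq A$, and $|A|\le|I|$. Also $A\ne\emptyset$, as $G$ is connected. Each vertex of $I$ has at least two neighbors in $A$. By claw-freeness, each vertex of $A$ has at most two in~$I$. So all these numbers equal two, and the edges between $I$ and $A$ form disjoint even cycles.

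Any further neighbor of a vertex $a\in A$ is adjacent to one of the two neighbors of $a$ in~$I$, since otherwise there is a claw. It therefore lies at distance two from $a$ on the same cycle. As $G$ is connected, there is only one cycle, it is spanning, and $G$ is a garland.
\end{Proof}

\subsection{Extending Colorings}

The next lemma is a variant of the theorem of Lov\'asz~\cite{Lov} that a hypergraph is $2$-colorable if every $k\ge1$ of its edges cover more than $k$ vertices. Arguments of the same kind underlie Seymour's work~\cite{Sey} on minimal non-$2$-colorable hypergraphs.

\begin{lemma}\label{l:extend}
Let $G$ be expanding, let $U,W\subseteq V(G)$ with $W\neq\emptyset$, and let $\pi\colon U\to V(G)\setminus W$ be an injection with $\pi(u)\in N(u)$ for all $u\in U$. Then every coloring of $W$ extends to a coloring of $G$ in which all vertices of $U$ are good.
\end{lemma}
\begin{Proof}
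Color the vertices outside $W\cup\pi(U)$ arbitrarily. As long as some $u\in U$ has a colored neighbor while $\pi(u)$ is uncolored, give $\pi(u)$ the color opposite to that neighbor. This makes $u$ good. When the process stops, let $S$ be the set of $u\in U$ with $\pi(u)$ uncolored. Then $N(S)\subseteq\pi(S)$, so $|N(S)|\le|S|$. Since $W\ne\emptyset$, we have $S\neq V(G)$. Hence $S=\emptyset$.
\end{Proof}

A set $Y$ of vertices is \emph{matchable} if some permutation of $Y$ maps each vertex to a neighbor. This holds, for example, if $Y$ is empty or can be partitioned into edges and triangles. Borrowing a term from matching theory, we call a nonempty subgraph $H$ of $G$ \emph{nice} if $V(G)\setminus V(H)$ is matchable. A nonempty set $S$ is \emph{tight} if $|N(S)|=|S|+1$.

\begin{lemma}\label{l:tools}
Let $G$ be expanding.\\
(a) For each vertex $v$, there is a coloring in which every vertex is good, except possibly one neighbor of~$v$.\\
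(b) If $\td(G)=1$, then no nice subgraph of $G$ has a good coloring.\\
(c) If $\td(G)=1$, the set $S$ is tight, and $N(S)$ is colored so that all vertices of $S$ are good, then no vertex outside $S$ has neighbors of both colors in $N(S)$.
\end{lemma}
\begin{Proof}
Each part is an application of Lemma~\ref{l:extend}.

(a) By Hall's theorem $V(G)$ is matchable, say by $\pi$. Take $W=\{v\}$ and $U=V(G)\setminus\{\pi^{-1}(v)\}$.

(b) If a nice subgraph $H$ has a good coloring, take $W=V(H)$ and $U=V(G)\setminus W$. The result is a good coloring of $G$.

(c) Suppose $u\notin S$ has such neighbors. Take $W=N(S)$ and $U=V(G)\setminus(S\cup\{u\})$. For nonempty $T\subseteq U$ we have $|N(T)\setminus W|=|N(S\cup T)|-|N(S)|\ge|T|$. So Hall's theorem provides $\pi$, and again $G$ has a good coloring.
\end{Proof}

\section{The Fractional Total Domatic Number}

We start with colorings that are nearly good.

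\begin{theorem}\label{t:almost}
Let $G$ be a connected claw-free graph with $\delta\ge2$. Then $G$ has a coloring in which all but at most one vertex is good, unless $G$ is a cycle of length $2$ modulo~$4$. In that case two exceptions are necessary and sufficient.
\end{theorem}
\begin{Proof}
By Lemmas~\ref{l:expand} and~\ref{l:tools}(a), we may assume that $G$ is an odd garland. Color each of the sequences $a_1,\ldots,a_k$ and $x_1,\ldots,x_k$ alternately, starting with red. Only $x_k$ and $a_1$ can fail to be good. If $G$ is not a cycle, we may number the vertices so that $a_1a_2$ is an edge, and then $a_1$ is good. If $G$ is a cycle, then in every coloring some $a_i$ and some $x_j$ fail to be good, because $k$ is odd.
\end{Proof}

In the next proof, the device of putting one vertex in both color classes comes from the treatment of cubic graphs in~\cite{GH}.

\begin{theorem}\label{t:ftd}
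Let $G$ be a connected claw-free graph of order $n$ with $\delta\ge2$. If $G$ is an odd garland, then $\FTD(G)=2n/(n+2)$. Otherwise,
\[
\FTD(G)\ge 2-\frac1{\lfloor n/2\rfloor+1}>\frac{2n}{n+2}.
\]
\end{theorem}
\begin{Proof}
Let $G$ be an odd garland, with $n=2k$. Then $\FTD(G)\ge\FTD(C_n)=2n/(n+2)$. A total dominating set contains $a_i$ or $a_{i+1}$ for each $i$ (modulo~$k$), and so contains at least $(k+1)/2$ of the $a_i$. Observation~\ref{o:weight}, with weight $1$ on the $a_i$ and $0$ elsewhere, gives equality. All other garlands have $\FTD(G)\ge2$.

So assume $G$ is expanding. For a vertex $v$, take the coloring of Lemma~\ref{l:tools}(a) and add $v$ to both color classes. This gives total dominating sets $A_v$ and $B_v$ that cover $V(G)$ and meet only in~$v$. In particular $2\gt(G)\le n+1$. Let $D$ be a minimum total dominating set, and put $s=n-|D|\ge\lfloor n/2\rfloor$. Consider the family consisting of $D$ and the sets $A_v,B_v$ for all $v\notin D$. It has $2s+1$ members, and every vertex lies in exactly $s+1$ of them. Thus $\FTD(G)\ge 2-1/(s+1)$.
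\end{Proof}

In particular, the value $3/2$ is attained in the connected case only by $K_3$ and the garlands of order~$6$. We next show that nothing more can be gained for any order.

\begin{theorem}\label{t:exact}
The minimum of $\FTD(G)$ over connected claw-free graphs of order $n\ge3$ with $\delta\ge2$ is
\[
\begin{cases}
2n/(n+1) & \text{if $n$ is odd,}\\
2n/(n+2) & \text{if $n\equiv2\pmod4$,}\\
2(n+1)/(n+2) & \text{if $n\equiv0\pmod4$ and $n\ge8$,}\\
2 & \text{if $n=4$.}
\end{cases}
\]
\end{theorem}
\begin{Proof}
For $n=4$ every such graph contains $C_4$. In the other cases the lower bound is Theorem~\ref{t:ftd}. The cycle $C_n$ gives equality in every case but the third.

So let $n=4k+4$ with $k\ge1$. Take a cycle $p_1\ldots p_{4k+1}p_1$ and a disjoint triangle $wuv$, and join $w$ to $p_1$ and $p_{4k+1}$. This graph is claw-free. Give $w$ weight~$2$ and every other vertex weight~$1$, for a total of $n+1$. By Observation~\ref{o:weight}, it suffices to show that each total dominating set $D$ has weight at least $2k+3=(n+2)/2$.

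If $w\notin D$, then $D$ contains $u$, $v$, and at least $\gt(C_{4k+1})=2k+1$ vertices of the cycle. Suppose $w\in D$. To dominate $p_2,\ldots,p_{4k}$, the set $D$ must contain one of any two consecutive terms of the sequence $p_1,p_3,\ldots,p_{4k+1}$, and likewise of $p_2,p_4,\ldots,p_{4k}$. Each sequence requires $k$ vertices, and the first requires $k+1$ if $p_1$ or $p_{4k+1}$ is used. Since $w$ has a neighbor in $D$, there are at least $2k+1$ vertices in $D\setminus\{w\}$.
\end{Proof}

\section{Some Constructions}

Odd garlands and odd cycles have no good coloring. Here we describe two further families with this property; see Figure~\ref{f:families}.

A \emph{strip} is a path $p_1p_2\ldots p_{2h+1}$, with $h\ge0$, together with the edges $p_1p_3,p_3p_5,\ldots,p_{2h-1}p_{2h+1}$. It consists of $h$ triangles, and its \emph{ends} are $p_1$ and $p_{2h+1}$. A vertex is \emph{lonely} in a colored graph if it has no neighbor of its own color there.

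\begin{observation}\label{o:strip}
Color a strip with $h$ triangles so that all vertices other than the ends are good. Then the ends have the same color exactly when $h$ is even, and at least one end is lonely.
\end{observation}
\begin{Proof}
The colors of $p_1,p_3,\ldots,p_{2h+1}$ alternate. So there are exactly $h$ monochromatic edges, each containing one of these $h+1$ vertices. One of the vertices is therefore lonely, and it must be an end.
\end{Proof}

A \emph{prism} of type $(m_1,m_2,m_3)$ consists of triangles $a_1a_2a_3$ and $b_1b_2b_3$ and three disjoint paths called \emph{links}, where link $i$ runs from $a_i$ to $b_i$ and has $m_i\ge1$ vertices. If $m_i=1$ then $a_i=b_i$, and coinciding edges are identified; thus $K_3$ has type $(1,1,1)$. The $j$th vertex of a link is in \emph{position}~$j$. The prism is \emph{balanced} if the $m_i$ are odd and congruent modulo~$4$. A \emph{braced prism} is obtained from a balanced prism by adding edges so that two of its links become strips.

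Next we define four kinds of rooted \emph{pieces}. A \emph{segment} is one of the following.
\begin{itemize}
\item[(S1)] A triangle, two of whose vertices are roots.
\item[(S2)] A cycle of length $4k+1\ge5$ with two new tips attached to two different edges. These tips are the roots.
\end{itemize}
A \emph{cap} is one of the following.
\begin{itemize}
\item[(C1)] A cycle of length $4k+1\ge5$ with a new tip attached to one edge. This tip is the root.
\item[(C2)] A strip with ends $s,t$ and an even number $h\ge0$ of triangles, together with a new vertex $y$ adjacent to $s$ and $t$, and a root $z$ adjacent to $s$ and $y$. For $h=0$ this is a triangle.
\end{itemize}
A \emph{chain} is formed from a sequence consisting of a cap, zero or more segments, and a second cap. Consecutive pieces are glued by identifying a root of one with a root of the other, and every root is used once.

\begin{figure}[ht]
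\centering
\begin{tikzpicture}[scale=.62,every node/.style={circle,fill,inner sep=1.3pt}]
\foreach \i in {0,...,4}{\draw (72*\i+90:1) node{} -- (72*\i+126:1.6) node{} -- (72*\i+162:1) -- cycle;}
\begin{scope}[xshift=3.2cm]
\draw (0,1) node{} -- (0,-1) node{} -- (.8,0) node{} -- cycle;
\draw (3.2,1) node{} -- (3.2,-1) node{} -- (2.4,0) node{} -- cycle;
\draw (0,1) -- (1.6,1.6) node{} -- (3.2,1) -- cycle;
\draw (0,-1) -- (1.6,-1.6) node{} -- (3.2,-1) -- cycle;
\draw (.8,0) -- (1.6,0) node{} -- (2.4,0);
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw (0,.6) node{} -- (0,-.6) node{} -- (1,0) node{} -- cycle;
\draw (2,.6) node{} -- (2.8,1.2) node{} -- (3.6,.6) node{} -- (3.6,-.6) node{} -- (2,-.6) node{} -- cycle;
\draw (2,.6) -- (1,0) -- (2,-.6);
\draw (3.6,.6) -- (4.6,0) -- (3.6,-.6);
\draw (4.6,0) node{} -- (5.3,.9) node{} -- (6,0) node{} -- cycle;
\draw (7,.6) -- (6,0) -- (7,-.6);
\draw (7,.6) node{} -- (8,.9) node{} -- (8.7,0) node{} -- (8,-.9) node{} -- (7,-.6) node{} -- cycle;
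\end{scope}
\end{tikzpicture}
\caption{An odd garland, a braced prism, and a chain with pieces (C2), (S2), (S1), (C1)}
\label{f:families}
\end{figure}

\begin{lemma}\label{l:piece}
If a piece is colored so that all vertices other than the roots are good, then some root is lonely in the piece.
\end{lemma}
\begin{Proof}
For (S1) this is Observation~\ref{o:strip}.

Consider (S2) or (C1), with cycle $C$, and suppose no root is lonely. Then a root with a monochromatic base has the color of that base. Hence every vertex of $C$ lies on a bichromatic edge of $C$, as otherwise it would not be good. Let $r$ vertices lie on two such edges. Each of them needs an adjacent root of its own color. That root has a bichromatic base and so serves only one vertex; thus $r\le2$. But $C$ has $(4k+1+r)/2$ bichromatic edges, and this must be an even integer. So $r\equiv3\pmod4$, a contradiction.

In (C2), the ends $s$ and $t$ have the same color, say red. Since $y$ is good, $z$ is blue. If $y$ were blue, then the end that is lonely in the strip would not be good. So $y$ is red and $z$ is lonely.
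\end{Proof}

\begin{theorem}\label{t:bad}
Braced prisms and chains have no good coloring.
\end{theorem}
\begin{Proof}
Suppose a chain with $r$ pieces has a good coloring. Each piece has a lonely root, and there are only $r-1$ glued vertices. So some glued vertex is lonely in both its pieces, and is not good.

Suppose a braced prism has a good coloring, where link~$3$ is the link left as a path. Each link is a spanning subgraph of a strip, so Observation~\ref{o:strip} applies to it. As the prism is balanced, either $a_i$ and $b_i$ have the same color for all $i$, or they have different colors for all $i$. If the two triangles are not monochromatic, then for some $j$ both $a_j$ and $b_j$ are lonely in their triangles. One of them is also lonely in link~$j$, and so is not good. Hence both triangles are monochromatic. Now link~$3$ has an even number of edges, which are alternately monochromatic and bichromatic. So $a_3$ or $b_3$ lies on no bichromatic edge, a contradiction.
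\end{Proof}

\section{Two-Connected Graphs}

In this section we identify the $2$-connected claw-free graphs with $\td(G)=1$. We first treat cycles and prisms with added bases, and then show that nothing else occurs.

\subsection{Cycles and Prisms}

\begin{lemma}\label{l:cycle}
Let $C$ be a cycle of length $n\ge4$ and $X$ an independent set of $C$. If $C^X$ has no good coloring, then one of the following holds.\\
(a) $n\equiv1\pmod4$ and $X=\emptyset$.\\
(b) $n\equiv2\pmod4$ and any two vertices of $X$ are at even distance on $C$, so that $C^X$ is an odd garland.\\
(c) $n\equiv3\pmod4$ and $C^X$ is a spanning subgraph of a braced prism.
\end{lemma}
\begin{Proof}
We know that $n\not\equiv0\pmod4$. Suppose that $r\ge1$ vertices of $X$ divide $C$ into arcs of odd length, where $r\equiv n\pmod4$. Their successors on $C$ form a set $R$, disjoint from $X$, that also divides $C$ into odd arcs. Label the edges of each of these arcs alternately monochromatic and bichromatic, beginning and ending with monochromatic. There are $(n-r)/2$ bichromatic edges, an even number, so the labels come from a coloring. All vertices outside $R$ are good. In particular the vertices of $X$ are good, so their bases are bichromatic. Hence the vertices of $R$ are good too, a contradiction.

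The cases $r=1$ and $r=2$ give (a) and (b). If $n\equiv3\pmod4$, then the case $r=3$ shows that at most one of the arcs into which $X$ divides $C$ is odd. So we may write $C=v_1\ldots v_nv_1$ with $X\subseteq\{v_1,v_3,\ldots,v_n\}$. Then $C^X$ is a spanning subgraph of the braced prism of type $(n-2,1,1)$ whose links are the strip on $v_2,\ldots,v_{n-1}$ and the vertices $v_1$ and $v_n$.
\end{Proof}

\begin{lemma}\label{l:prism}
Let $P\ne K_3$ be a prism.\\
(a) If $P$ has no $4$-cycle and $\td(P)=1$, then $P$ is balanced.\\
(b) Let $P$ be balanced, and let $X$ be an independent set of interior vertices of links. If $\td(P^X)=1$, then all vertices of $X$ are in even positions and some link avoids~$X$. Thus $P^X$ is a spanning subgraph of a braced prism.
\end{lemma}
\begin{Proof}
The graphs $P$ and $P^X$ are claw-free and have two triangles without a vertex of degree~$2$. So they are expanding, and Lemma~\ref{l:tools}(b) applies. All congruences below are modulo~$4$.

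(a) Let $\{i,j,k\}=\{1,2,3\}$, and let $C$ be the cycle of length $m_i+m_j\ge5$ through links $i$ and~$j$. If $m_k$ is odd, then $C$ with the tip $a_k$ attached is nice. If $m_k$ is even, then $C$ is nice, and so is $C$ with both tips $a_k$ and $b_k$ attached. By Lemma~\ref{l:cycle},
\[
m_i+m_j\equiv1\text{ or }2\quad\text{if $m_k$ is odd},\qquad m_i+m_j\equiv1\quad\text{if $m_k$ is even}.
\]
Suppose $m_1$ is even. Then $m_2+m_3\equiv1$; say $m_2$ is even and $m_3$ is odd. Then also $m_1+m_3\equiv1$, and so $m_1+m_2\equiv2-2m_3\equiv0$, a contradiction. Hence all the $m_i$ are odd and any two have sum congruent to~$2$. That is, $P$ is balanced.

(b) Suppose $x\in X$ is in an odd position, say on link~$3$. The interior of link~$3$ can then be partitioned into edges and the triangle at $x$. So the cycle through $a_3$, $b_3$ and links $1$ and~$2$ is nice. Its length is $m_1+m_2+2\equiv0$, a contradiction.

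Suppose next that every link contains a vertex of $X$, necessarily in an even position. Now all of link~$3$ can be partitioned into edges and a triangle, so links $1$ and~$2$ induce a nice subgraph. This is a cycle of length $m_1+m_2\equiv2$ with added bases, and two of its tips are at odd distance on the cycle. This contradicts Lemma~\ref{l:cycle}.
\end{Proof}

\subsection{Graphs Without Tips}

Call a graph \emph{reduced} if it is $2$-connected and claw-free, has no tip, and is not a cycle. A reduced graph is not a garland, and so is expanding. In a reduced graph, claw-freeness gives:
\begin{equation}\label{e:clique}
\text{if $x$ has degree $2$ and $a\in N(x)$, then $N(a)\setminus\{x\}$ is a clique.}
\end{equation}
In particular, a vertex of degree at least~$3$ has at most one neighbor of degree~$2$. A \emph{thread} is a path of order at least~$3$ whose interior vertices have degree~$2$ and whose ends have degree at least~$3$.

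\begin{lemma}\label{l:thread}
Let $H$ be reduced with $\td(H)=1$. Then every $4$-cycle has two opposite vertices that are the ends of a thread of order $1$ modulo~$4$.
\end{lemma}
\begin{Proof}
Let $Q=upvqu$ be a $4$-cycle and $V=V(H)$. Giving $p$ and $q$ different colors makes $u$ and $v$ good. By Lemma~\ref{l:extend}, there is therefore no injection from $V\setminus\{u,v\}$ to $V\setminus\{p,q\}$ that maps each vertex to a neighbor. By Hall's theorem, some $S\subseteq V\setminus\{u,v\}$ has $|N(S)\setminus\{p,q\}|<|S|$. Since $H$ is expanding, $S$ is tight and $p,q\in N(S)$.

Put $I=S\setminus N(S)$ and $A=N(S)\setminus S$. Then $I$ is independent and disjoint from $Q$, and $|A|=|I|+1$. Either $p,q\in A$, or one of $p,q$ is in $S$ and then $u,v\in A$. After renaming, we may assume $p,q\in A$. So $I\ne\emptyset$. Since $N(I)\subseteq A$ and $H$ is expanding, $N(I)=A$ and $I$ is tight. By Lemma~\ref{l:tools}(c):
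\begin{quote}
($*$) if $A$ is colored so that all vertices of $I$ are good, then no vertex outside $I$ has neighbors of both colors in $A$.
\end{quote}
Each vertex of $A$ has one or two neighbors in $I$. Let $Z$ be the set of those that have one. Counting the edges between $I$ and $A$ gives
\begin{equation}\label{e:count}
|Z|+\sum_{x\in I}(\deg x-2)=2 .
\end{equation}

Suppose $|Z|=2$. Then all vertices of $I$ have degree~$2$, and by (\ref{e:clique}) so do all vertices of $A\setminus Z$. As $H$ is connected, the edges between $I$ and $A$ form a single path with ends in $Z$. The vertices $p$ and $q$ have degree at least~$3$, so they are its ends, and the path is a thread of order $2|I|+1$. Color $A$ alternately along this thread. By ($*$) applied to $u$, the vertices $p$ and $q$ receive the same color. So $|I|$ is even, as required.

It remains to rule out $|Z|\le1$. By claw-freeness, if $a\in A\setminus Z$, then every neighbor of $a$ outside $I$ shares with $a$ a neighbor in~$I$, and hence lies in $A$. As $H$ is $2$-connected, it follows that $V=I\cup A$. So $Q$ lies in $A$, and the two ends of each edge of $Q$ have a common neighbor in $I$. Such a neighbor has degree at least~$3$, since there are no tips, and a vertex of degree~$3$ serves at most two edges of $Q$. By (\ref{e:count}), we have $Z=\emptyset$ and one of the following two cases.

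\emph{Case 1: some $x\in I$ has $N(x)=V(Q)$, and the rest of $I$ has degree~$2$.} Each vertex of $Q$ has a neighbor of degree~$2$, so $V(Q)$ is a clique by (\ref{e:clique}). Lemma~\ref{l:tools}(a), applied to $x$, gives a coloring in which all of $I$ is good. Both colors occur on $Q$. A vertex of $Q$ whose color occurs at least twice on $Q$ contradicts ($*$).

\emph{Case 2: after renaming, some $x,y\in I$ have $N(x)=\{p,u,q\}$ and $N(y)=\{p,v,q\}$, and the rest of $I$ has degree~$2$.} The edges between $I\setminus\{x,y\}$ and $A$ form a path from $u$ to $v$ that avoids $p$ and $q$; there are no additional cycles, since by (\ref{e:clique}) these would be components of $H$. Color $A$ alternately along this path, and give $p$ and $q$ different colors. Then all of $I$ is good, and $u$ contradicts ($*$).
\end{Proof}

\begin{lemma}\label{l:reduced}
If $H$ is reduced and $\td(H)=1$, then $H$ is a balanced prism.
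\end{lemma}
\begin{Proof}
First, $H$ contains no $K_4$. Otherwise, Lemma~\ref{l:thread} applied to two different $4$-cycles of this $K_4$ gives two threads with exactly one common end, and that end has two neighbors of degree~$2$.

Suppose $H$ has a $4$-cycle $upvqu$. We may assume that a thread of order $4k+1$ joins $p$ and $q$. By (\ref{e:clique}), the vertices $u$ and $v$ are adjacent. As there is no $K_4$, they are the only neighbors of $p$ and of $q$ off the thread, and $p,q$ are nonadjacent. Any further neighbor of $u$ or $v$ would form a claw with $p$ and $q$. So $H$ is the prism of type $(4k+1,1,1)$.

Now suppose $H$ has no $4$-cycle. By Lemma~\ref{l:prism}(a), it suffices to show that $H$ is a prism. We use induction on the number of triangles. Each neighborhood induces at most two components, each a $K_1$ or $K_2$. So the triangles are edge-disjoint, and a vertex lying in $0$, $1$ or $2$ triangles has degree $2$, $3$ or $4$, respectively. Deleting the edges of all triangles leaves disjoint paths, which we again call links; a vertex of degree~$4$ is a link of order~$1$. The triangles and links are the vertices and edges of a connected cubic multigraph $F$, the \emph{skeleton} of~$H$. A bridge of $F$ would give a cut vertex of $H$. So $F$ is bridgeless, and hence loopless and $2$-connected. If $F$ has two vertices, then $H$ is a prism.

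Assume that $F$ has at least four vertices. The last ear in an ear decomposition of $F$ is a single edge $e$, and $F-e$ is $2$-connected. Let $F'$ be the cubic multigraph obtained by suppressing its two vertices of degree~$2$. Let $q_1\ldots q_m$ be the link of $e$, with $q_1$ in the triangle $T$ and $q_m$ in the triangle $T'$. Define two subgraphs of $H$ as follows.
\begin{itemize}
\item If $m$ is even, obtain $H_1$ by deleting the whole link, and $H_2$ by deleting only its edges and interior vertices.
\item If $m\ge3$ is odd, obtain $H_1$ by deleting $q_2,\ldots,q_m$, and $H_2$ by deleting $q_1,\ldots,q_{m-1}$.
\item If $m=1$, obtain $H_1$ by deleting the two edges of $T'$ at $q_1$, and $H_2$ by deleting the two edges of $T$ at $q_1$.
\end{itemize}
Both subgraphs are nice, so neither has a good coloring. In each of them, each of $T$ and $T'$ has either been cut down to an edge or has acquired a tip. Deleting the bases of these tips from $H_i$ leaves a reduced graph $P_i$ with skeleton $F'$, no $4$-cycle, and $\td(P_i)=1$. By induction $P_1$ and $P_2$ are balanced prisms, and so $F'$ consists of three parallel edges.

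If $T$ and $T'$ subdivide different edges of $F'$, then the link through $T$ has orders differing by~$1$ in $P_1$ and $P_2$. This is impossible, as both orders are odd.

So $T$ and $T'$ subdivide the same edge of $F'$. Then $F$ has an edge $f$ parallel to $e$, and the roles of $e$ and $f$ can be exchanged. If one of their links has even order, we may assume it is that of $e$. Then the types of $P_1$ and $P_2$ agree in two entries and differ by~$2$ in the third, so they are not both balanced. Hence both links have odd order. Now each $H_i$ has exactly one tip. Measured from the same end, the positions of these two tips differ by the order of the link of~$f$. So one of the positions is odd, contrary to Lemma~\ref{l:prism}(b).
\end{Proof}

\begin{theorem}\label{t:2conn}
If $G$ is $2$-connected and claw-free with $\td(G)=1$, then $G$ is an odd garland, a cycle of length $1$ modulo~$4$, or a spanning subgraph of a braced prism. In particular, $G$ contains no $K_4$, and if its order is even then it is an odd garland.
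\end{theorem}
\begin{Proof}
We may assume that $G$ has order at least~$4$ and is not a garland, so that it is expanding. Let $X$ be its set of tips. By $2$-connectivity, the neighbors of a tip have degree at least~$3$. So $X$ is independent and no base contains a tip. By Lemma~\ref{l:tools}(c) with $S=\{x\}$, a tip $x$ is the only common neighbor of the ends of its base. Let $H$ be obtained by deleting all the bases. Then $G=H^X$ and $\td(H)=1$.

The graph $H$ is claw-free. Indeed, two leaves of a claw in $H$ would be joined by a base, and then the center of the claw would be a tip of $G$. Next, $H$ is $2$-connected. If $v\notin X$, then every base in $G-v$ can be bypassed through its tip, so $H-v$ is connected. If $v\in X$, then $G-v$ is $2$-connected and so stays connected when the base of $v$ is deleted; the other bases can again be bypassed. Finally, $H$ has no tip. For such a tip would have degree at least~$3$ in $G$, and so would be adjacent to a vertex of $X$; but no vertex of $X$ lies in a triangle of $H$.

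If $H$ is a cycle, apply Lemma~\ref{l:cycle}. Otherwise $H$ is reduced, and we apply Lemmas~\ref{l:reduced} and~\ref{l:prism}(b).
\end{Proof}

\section{The Characterization}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $G$ be a connected claw-free graph with $\delta\ge2$. Then $G$ fails to have two disjoint total dominating sets if and only if it is an odd garland, a cycle of length $1$ modulo~$4$, or a spanning subgraph of a braced prism or of a chain.
\end{theorem}
\begin{Proof}
The listed graphs have no good coloring, by Theorems~\ref{t:ftd} and~\ref{t:bad} and the remark on cycles in Section~2. Conversely, suppose $\td(G)=1$. By Theorem~\ref{t:2conn} we may assume that $G$ has a cut vertex, and so is expanding. If $z$ is a cut vertex, then by claw-freeness $G-z$ has exactly two components, which we call the \emph{sides} of $z$, and the neighbors of $z$ in each side form a clique.

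\medskip
\emph{Claim 1. If $Y$ is a side of $z$, then $Y$ and $Y\cup\{z\}$ are matchable. Moreover, $G[Y\cup\{z\}]$ has a coloring in which all of $Y$ is good. If $z$ has at least two neighbors in $Y$, this coloring can be chosen so that one of them differs in color from $z$.}

Each nonempty $S\subseteq Y$ has at least $|S|+1$ neighbors, all in $Y\cup\{z\}$. This gives Hall's condition in both $G[Y]$ and $G[Y\cup\{z\}]$. For the coloring, apply Lemma~\ref{l:extend} with $W=\{z\}$ and $U=Y$. If $z$ has at least two neighbors in $Y$ and all have its color, then recolor $z$. These neighbors remain good because they form a clique.

\medskip
\emph{Claim 2. Let $B$ be a block of order at least~$3$. Either $B$ contains one cut vertex of $G$ and is a spanning subgraph of a cap with that root, or $B$ contains two and is a segment with those roots.}

If $B$ is a triangle $z_1z_2z_3$, we need only show that its vertices are not all cut vertices. Suppose they are. Let $Y_i$ be the side of $z_i$ that avoids $B$, and color $Y_i\cup\{z_i\}$ as in Claim~1. We may swap the colors in each of these sets independently. If every $z_i$ has a neighbor of the other color in $Y_i$, make $B$ monochromatic. Otherwise some $z_i$ has a neighbor of its own color in $Y_i$, and we give the other two vertices of $B$ the opposite color to $z_i$. Either way $G$ has a good coloring, a contradiction.

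Now let $B$ have order at least~$4$. By Claim~1, deleting from $B$ any set of cut vertices of $G$ leaves a nice subgraph, which therefore has no good coloring. By Theorem~\ref{t:2conn}, the block $B$ contains no $K_4$. So every cut vertex $z$ of $G$ in $B$ is a tip of $B$, and $B-z$ is $2$-connected. Fix such a $z$. One of $B$ and $B-z$ has even order, and by Theorem~\ref{t:2conn} it is an odd garland. We use the following consequence of Lemma~\ref{l:cycle}(a): if deleting a tip from an odd garland leaves a graph with no good coloring, then this was the only tip, and what is left is a cycle of length $1$ modulo~$4$.

If $B$ is an odd garland, it follows that $B$ is a cap (C1) with root $z$, and that it contains no other cut vertex.

So let $B-z$ be an odd garland on $a_1x_1\ldots a_kx_k$. The base of $z$ is not an edge $a_ia_{i+1}$, as this would give a claw at $a_i$. By symmetry we may assume the base is $x_ka_1$. Suppose $a_ka_1$ is an edge. Color $a_1,\ldots,a_k$ alternately, starting with red; color $x_1,\ldots,x_{k-1}$ alternately; and color $x_k$ and $z$ blue. This is a good coloring of $B$, a contradiction. Hence $a_ka_1$ is not an edge, and $B$ is a spanning subgraph of a cap (C2) with $y=x_k$ and root $z$.

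Finally, suppose $B$ contains another cut vertex $z'$. Both neighbors of $z$ have degree at least~$3$ in $B$, so $z'$ is not adjacent to $z$ and is a tip of $B-z$. Then $z'$ is the only tip of $B-z$, and $B-z-z'$ is a cycle of length $1$ modulo~$4$. So $B$ is a segment (S2) with roots $z,z'$, and it contains no third cut vertex. This proves Claim~2.

\medskip
Each block thus contains at most two cut vertices, and each cut vertex lies in two blocks. So the blocks are arranged in a path. The first and last are not bridges, as $\delta\ge2$.

Let $p_1\ldots p_m$ be a maximal path of bridges. Its interior vertices have degree~$2$, and each end has at least two neighbors off the path. Suppose $m$ is even. Color the path in pairs: red, red, blue, blue, and so on. Use Claim~1 to color the side of $p_1$ that avoids the path, so that $p_1$ gets a neighbor of the other color, and do the same at $p_m$. This is a good coloring of $G$, a contradiction. So $m$ is odd, and the path is a spanning subgraph of a strip, which is a sequence of segments (S1). Together with Claim~2, this shows that $G$ is a spanning subgraph of a chain.
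\end{Proof}

\begin{cor}\label{c:sixth}
Let $G$ be a connected claw-free graph of order $n$ with $\delta\ge2$. If $G$ has at most $n/6$ vertices of degree~$2$, or has a vertex of degree at least~$5$, then $\td(G)\ge2$.
\end{cor}
\begin{Proof}
Garlands, cycles, braced prisms and chains have maximum degree at most~$4$. It remains to check that each has more than $n/6$ vertices of degree~$2$, since this passes to spanning subgraphs with $\delta\ge2$. It is clear for garlands, cycles and $K_3$. Any other braced prism has $n\ge7$, and its $(n-3)/2$ vertices in even positions have degree~$2$. From the definitions, a segment of order $p$ has at least $(p-1)/6$ non-root vertices of degree~$2$, and a cap of order $p$ has more than $p/6$. The order of a chain is one more than the sum of $p-1$ over its pieces, and the result follows.
\end{Proof}

The constant $1/6$ is best possible. Take a chain with two triangles as caps and $r$ segments, each a $5$-cycle with tips on two disjoint edges. It is claw-free, has order $6r+5$, and has $r+4$ vertices of degree~$2$.

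Applying Corollary~\ref{c:sixth} to each component answers the third question of Goddard and Henning.

\begin{cor}
Every claw-free graph with minimum degree at least~$3$ has two disjoint total dominating sets.
\end{cor}

This too is sharp, even fractionally and for every order $n\ge7$. Let $K_4$ and $K_{n-3}$ share one vertex. The resulting graph is claw-free with $\delta=3$, and every total dominating set contains two vertices of the $K_4$. So $\FTD(G)=2$ by Observation~\ref{o:weight}.

\section{Open Questions}

Theorem~\ref{t:main} lists the graphs in our class with $\td(G)=1$, but it does not say which of them have $\FTD(G)<2$. Not all do. In the prism of type $(3,3,3)$, let $c_k$ be the middle vertex of link~$k$. The six sets $\{a_i,a_j,b_k,c_k\}$ and $\{b_i,b_j,a_k,c_k\}$, where $\{i,j,k\}=\{1,2,3\}$, are total dominating and cover each vertex at most three times. Does every chain have $\FTD(G)<2$?

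One can also ask for more colors. What is the least $d$ such that every claw-free graph with $\delta\ge d$ has three disjoint total dominating sets? It exists by~\cite{CDLPZ}, and $K_5$ shows that $d\ge5$.

\end{document}
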